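\documentclass[journal,twoside,twocolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools,bbm,cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\allowdisplaybreaks
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Iv}[1]{\mathbbm{1}\{#1\}}
\newcommand{\Cregp}{\mathcal{C}_\mathsf{perm}}
\newcommand{\Perror}{\mathrm{P}_\mathsf{error}^{n}}
\newcommand{\by}[2]{\stackrel{\mathclap{\text{(#1)}}}{#2}}

\begin{document}

\title{A Short Proof of the Permutation Capacity Region of Adder Multiple-Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{permutation adder multiple-access channel} (PAMAC), the $p$-ary codewords of $d$ senders are added, corrupted by memoryless noise, and randomly shuffled. Lu and Makur proved that its permutation capacity region consists of the rate $d$-tuples with sum at most $d(p-1)/2$. We give a short, self-contained proof of their theorem. For achievability, each message bit is repeated on a block of its own, and the receiver reads the bits as the binary digits of $d(p-1)$ rounded sums. For the converse, we bound the probability of any single output histogram by a Gaussian integral and then count histograms. The only tools are Chebyshev's inequality and Fourier inversion on the integer lattice. The same argument gives deterministic codes with small maximal error, a strong converse, and the optimal total number of message bits up to an additive constant.
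\end{abstract}

\section{Introduction} \label{section:introduction}

A \emph{noisy permutation channel} \cite{Makur2020} is a discrete memoryless channel (DMC) whose output letters reach the receiver in a uniformly random order. Only their histogram is informative, so the number of messages can grow only polynomially in the blocklength. Lu and Makur \cite{LuMakur2023} introduced a multiple-access version of this model, the PAMAC, and determined its permutation capacity region. In this paper, we reprove their theorem, under the same hypotheses, by a much shorter argument. We first review the existing proofs and the ideas that we take from them.

\subsection{Motivation and Related Literature}

Permutation channels model multipath networks and DNA storage, where data arrive both corrupted and unordered; see \cite{Makur2020,LuMakur2023} for this background. For a single sender, Makur \cite{Makur2020} encoded messages as i.i.d.\ samples from distributions on a lattice, and decoded by inverting the channel matrix and rounding. His converse for strictly positive DMCs combines Fano's inequality with an approximation of the entropy of binomial variables. Tang and Polyanskiy \cite{TangPolyanskiy2023} found the capacity of every strictly positive DMC, using divergence covering and a concentration-function inequality of Petrov. A strong converse, and later fixed-error bounds with a bounded remainder, were obtained by Feng \emph{et al.} \cite{Feng2024,Feng2026} through hypothesis testing and covering. Deterministic codes for a single sender appear in \cite{SarkarDey2024}.

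The closest work is \cite{LuMakur2023} itself. Its achievability proof draws messages from lattices in the probability simplex, merges them by a mixed-radix bijection, and recovers them from an overdetermined least-squares system, whose conditioning is controlled by singular value estimates and an inductive analysis of a matrix inverse. Its converse quotes a mutual information estimate from \cite{Makur2020}. The model is extended to other multiple-access channels in \cite{LuMakur2024}, which we have not been able to consult.

Our code retains two ideas of \cite{LuMakur2023}: idle senders transmit constants that shift the adder's output, and intervals of geometrically varying length act as the digits of a number. Inverting the channel and rounding comes from \cite{Makur2020}. Distributing the binary digits above the noise level among several users is familiar from the deterministic model of Avestimehr, Diggavi, and Tse \cite{ADT2011}. In the converse, bounding point probabilities through characteristic functions is a classical method (see Esseen \cite{Esseen1968}), and the counting step is an elementary instance of the meta-converse \cite{PPV2010}. We prove everything that we need from these sources.

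\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $\R_+=[0,\infty)$, and we abbreviate $(y_1,\dots,y_n)$ to $y_1^n$. The indicator of a statement is $\Iv{\cdot}$. The Euclidean inner product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $\mathrm{i}$ is the imaginary unit.

\subsection{Formal Model}

The model is that of \cite{LuMakur2023}. Fix integers $d,p\ge2$, and put
\begin{equation*}
    q=d(p-1),\quad \mathcal{X}=\{0,\dots,p-1\},\quad \mathcal{Y}=\{0,\dots,q\}.
\end{equation*}
The message tuple $M=(M_1,\dots,M_d)$ is uniform on $\M=\M_1\times\cdots\times\M_d$, where each $\M_i$ is finite with $|\M_i|\ge2$. Sender $i$, knowing only $M_i$, transmits $(X_{i,1},\dots,X_{i,n})\in\mathcal{X}^n$. The channel acts in three stages:
\begin{enumerate}
    \item The adder forms $W_j=\sum_{i=1}^d X_{i,j}\in\mathcal{Y}$ for $j\in[n]$.
    \item A DMC turns $W_1^n$ into $Z_1^n\in\mathcal{Y}^n$. Its matrix $\mathbf{P}=(P(z|w))_{w,z\in\mathcal{Y}}$ is invertible and has strictly positive entries.
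    \item An independent, uniformly random permutation reorders $Z_1^n$ into $Y_1^n$.
\end{enumerate}
From $Y_1^n$, the decoder outputs $\hat M\in\M\cup\{\mathsf{error}\}$. The encoders and the decoder may use independent private randomness. The average error probability is $\Perror=\Prob(\hat M\ne M)$.

A sequence of codes has \emph{rate} $R\in\R_+^d$ if $\log|\M_i|/\log n\to R_i$ for every $i$. (Our bounds are stated for general message set sizes, so it does not matter how $n^{R_i}$ is rounded.) A rate is \emph{achievable} if some such sequence has $\Perror\to0$. The \emph{permutation capacity region} $\Cregp$ is the closure of the set of achievable rates.

Each hypothesis on $\mathbf{P}$ enters through one constant. By invertibility, for each $t\in[q]$ there is a function $h_t:\mathcal{Y}\to\R$ with
\begin{equation} \label{eq:h}
    \sum_{z\in\mathcal{Y}}P(z|w)\,h_t(z)=\Iv{w\ge t}\quad\text{for all } w\in\mathcal{Y}.
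\end{equation}
We set $\beta=\max_{t,z}|h_t(z)|$. By positivity, $\delta=\min_{w,z}P(z|w)$ is greater than zero.

\subsection{Main Contributions}

We prove two finite-blocklength bounds, both of which depend on the message sets only through $|\M|$:
\begin{itemize}
    \item Theorem~\ref{theorem:achievability} gives deterministic codes with error probability $O(|\M|^{2/q}/n)$.
    \item Theorem~\ref{theorem:converse} shows that every code has success probability $O(n^{q/2}/|\M|)$.
\end{itemize}
They immediately imply Theorem~\ref{theorem:region}, which is the main theorem of \cite{LuMakur2023}. Our contribution is the simplicity of these two proofs. The sharper statement in Corollary~\ref{corollary:fixed-error} is a by-product.

\subsection{Outline}

Section~\ref{section:results} states the two bounds, explains them, and deduces the capacity region. Sections~\ref{section:achievability} and~\ref{section:converse} contain their proofs.

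\section{Main Results and Discussion} \label{section:results}

\subsection{Achievability Bound Using Binary Expansions}

\begin{theorem}[Achievability] \label{theorem:achievability}
    For any message sets and any $n\ge4q|\M|^{1/q}$, there is a deterministic code such that, for every $m\in\M$,
    \begin{equation*}
        \Prob(\hat M\ne m\mid M=m)\le 256\,\beta^2q^3\,\frac{|\M|^{2/q}}{n}.
    \end{equation*}
\end{theorem}

By \eqref{eq:h}, the receiver can estimate each of the $q$ \emph{tail counts} $|\{j:W_j\ge t\}|$ to within $O(\sqrt n)$. Switching one $W_j$ from $t-1$ to $t$ raises the $t$th tail count by one and leaves the others unchanged. Any single sender can operate such a switch while the rest transmit constants. Hence each tail count can carry a number with about $\frac12\log_2 n$ binary digits, and each digit can belong to any sender. Table~\ref{table:code} shows an example.

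\begin{table}[t]
    \caption{The code for $d=p=2$ when sender 1 has three bits and sender 2 has one. The two tail counts are $\Delta(u_{1,0}+2u_{1,1}+3)$ and $\Delta(u_{2,0}+2u_{2,1})$.}
    \label{table:code}
    \centering
    \begin{tabular}{|c|c|c|c|c|}
        \hline
        block & $\mathcal{J}_{1,0}$ & $\mathcal{J}_{1,1}$ & $\mathcal{J}_{2,0}$ & $\mathcal{J}_{2,1}$ \\
        length & $\Delta$ & $2\Delta$ & $\Delta$ & $2\Delta$ \\
        \hline
        sender 1 & $u_{1,0}$ & $u_{1,1}$ & $u_{2,0}$ & $1$ \\
        sender 2 & $0$ & $0$ & $1$ & $u_{2,1}$ \\
        \hline
        $W_j$ & $u_{1,0}$ & $u_{1,1}$ & $1+u_{2,0}$ & $1+u_{2,1}$ \\
        \hline
    \end{tabular}
\end{table}

Two choices account for the savings over \cite{LuMakur2023}. Firstly, the adder's output takes only two possible values on each block, whatever $p$ is. Messages are therefore plain bit strings, and no simplex lattices or mixed-radix weights are needed. Secondly, each tail count depends on its own bits alone, so one rounding per count replaces the least-squares analysis.

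\subsection{Converse Bound}

\begin{theorem}[Converse] \label{theorem:converse}
    Every code of blocklength $n$, randomized or not, satisfies
    \begin{equation*}
        1-\Perror\le\left(\frac{2}{\delta}\right)^{q}\frac{n^{q/2}}{|\M|}.
    \end{equation*}
\end{theorem}

There are $O(n^q)$ output histograms, and the noise gives each of them probability $O(n^{-q/2})$, whatever was sent. Reliable decoding thus requires on the order of $n^{q/2}$ histograms per message, which leaves room for only $O(n^{q/2})$ messages. The proof involves no entropy estimates or coverings.

\subsection{Permutation Capacity Region}

\begin{theorem}[Permutation Capacity Region {\cite[Theorem 5]{LuMakur2023}}] \label{theorem:region}
    For all $d,p\ge2$ and every invertible, strictly positive $\mathbf{P}$,
    \begin{equation*}
        \Cregp=\left\{R\in\R_+^d:\sum_{i=1}^d R_i\le\frac{d(p-1)}{2}\right\}.
    \end{equation*}
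\end{theorem}

\begin{proof}
    Message sets of rate $R$ have $|\M|=n^{R_1+\cdots+R_d+o(1)}$. If $\sum_iR_i<q/2$, then $|\M|^{2/q}/n\to0$, so Theorem~\ref{theorem:achievability} applies for large $n$ and gives codes with $\Perror\to0$. If $\sum_iR_i>q/2$, then $n^{q/2}/|\M|\to0$, so Theorem~\ref{theorem:converse} forces $\Perror\to1$. Taking the closure completes the proof.
\end{proof}

This argument also proves the strong converse, and shows that the region is the same for deterministic codes under the maximal error criterion. Moreover, solving the two bounds for $|\M|$ gives the following.

\begin{corollary}[Fixed Error Probability] \label{corollary:fixed-error}
    For each $\epsilon\in(0,1)$, there are constants $c,C>0$, depending only on $\epsilon$ and $\mathbf{P}$, such that the following holds for all large $n$ and all message sets. A code with $\Perror\le\epsilon$ exists if $|\M|\le c\,n^{q/2}$, and none exists if $|\M|>C\,n^{q/2}$.
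\end{corollary}

\section{Proof of Achievability Using Binary Expansions} \label{section:achievability}

\begin{proof}[Proof of Theorem~\ref{theorem:achievability}]
    \textbf{Message sets.} Represent $M_i$ by $b_i=\lceil\log_2|\M_i|\rceil$ bits, and let
    \begin{equation*}
        K=\left\lceil\frac1q\sum_{i=1}^d b_i\right\rceil,\qquad \Delta=\left\lfloor\frac{n}{q2^K}\right\rfloor.
    \end{equation*}
    Since $d\le q$, we have $K\le\frac1q\log_2|\M|+2$. Hence $q2^K\le4q|\M|^{1/q}\le n$, and $\lfloor x\rfloor\ge x/2$ for $x\ge1$ gives
    \begin{equation} \label{eq:delta}
        \Delta\ge\frac{n}{8q|\M|^{1/q}}.
    \end{equation}
    Pad the first sender's string with zeros until there are $qK$ bits in total. Label these bits, in any fixed way, as $u_{t,k}$ with $t\in[q]$ and $0\le k<K$. They are determined by the $q$ integers
    \begin{equation*}
        \ell_t=\sum_{k=0}^{K-1}2^ku_{t,k}.
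    \end{equation*}

    \textbf{Encoders.} Choose disjoint blocks $\mathcal{J}_{t,k}\subseteq[n]$ with $|\mathcal{J}_{t,k}|=2^k\Delta$. They fit because $q(2^K-1)\Delta\le n$. Outside the blocks, all senders transmit $0$.

    For each $(t,k)$, let $i$ be the sender who holds $u_{t,k}$, and fix letters $a_1,\dots,a_d\in\mathcal{X}$ with $a_i\le p-2$ and $a_1+\cdots+a_d=t-1$. Such letters exist because, under the constraint $a_i\le p-2$, the sum takes every value from $0$ to $q-1$. Throughout $\mathcal{J}_{t,k}$, sender $i$ transmits $a_i+u_{t,k}$ and each other sender $i'$ transmits $a_{i'}$. Every sender uses only its own bits, and
    \begin{equation*}
        W_j=t-1+u_{t,k}\quad\text{for all } j\in\mathcal{J}_{t,k}.
    \end{equation*}
    On a block $\mathcal{J}_{s,k}$, the inequality $W_j\ge t$ always holds if $s>t$, never holds if $s<t$, and is equivalent to $u_{t,k}=1$ if $s=t$. Therefore,
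    \begin{equation} \label{eq:tail}
        \sum_{j=1}^n\Iv{W_j\ge t}=\Delta(\ell_t+c_t),
    \end{equation}
    where $c_t=(q-t)(2^K-1)$ does not depend on the messages.

    \textbf{Decoder.} For each $t\in[q]$, compute $S_t=\sum_{j=1}^nh_t(Y_j)$, and estimate $\ell_t$ by an integer nearest to $S_t/\Delta-c_t$. Return the message tuple that corresponds to these estimates, or $\mathsf{error}$ if there is none.

    \textbf{Proof of achievability.} Condition on $M=m$, which fixes $W_1^n$. Reordering does not change a sum, so $S_t=\sum_jh_t(Z_j)$. These terms are independent and bounded by $\beta$ in absolute value, so $S_t$ has variance at most $\beta^2n$. By \eqref{eq:h} and \eqref{eq:tail}, its mean is $\Delta(\ell_t+c_t)$. Decoding therefore succeeds if every $S_t$ is at distance less than $\Delta/2$ from its mean. The probability that it fails is at most
    \begin{equation*}
        \sum_{t=1}^q\Prob\Bigl(|S_t-\E S_t|\ge\frac{\Delta}{2}\Bigr)
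        \by{a}{\le}\frac{4q\beta^2n}{\Delta^2}
        \by{b}{\le}256\,\beta^2q^3\,\frac{|\M|^{2/q}}{n},
    \end{equation*}
    where (a) is Chebyshev's inequality and (b) uses \eqref{eq:delta}.
\end{proof}

\section{Converse Proof} \label{section:converse}

Let $N=(N_1,\dots,N_q)$ be the output histogram, where $N_t=|\{j:Z_j=t\}|$. The count of the letter $0$ is omitted, since it is determined by the others. We first derive the theorem from Lemma~\ref{lemma:atom} below, and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{theorem:converse}]
    Given $M$ and $Z_1^n$, the word $Y_1^n$ is uniform over the words with histogram $N$. Hence $M\to N\to\hat M$ is a Markov chain. So is $M\to W_1^n\to N$, and averaging Lemma~\ref{lemma:atom} over the encoders' randomness gives $\Prob(N=\nu\mid M=m)\le(\delta^2n)^{-q/2}$. Summing over $m\in\M$ and over the possible histograms $\nu$,
    \begin{align*}
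        &1-\Perror\\
        &\quad=\frac{1}{|\M|}\sum_{\nu,m}\Prob(N=\nu\mid M=m)\,\Prob(\hat M=m\mid N=\nu)\\
        &\quad\le\frac{(\delta^2n)^{-q/2}}{|\M|}\sum_{\nu}\sum_m\Prob(\hat M=m\mid N=\nu)\\
        &\quad\by{a}{\le}\frac{(\delta^2n)^{-q/2}(2n)^q}{|\M|}=\left(\frac{2}{\delta}\right)^{q}\frac{n^{q/2}}{|\M|},
    \end{align*}
    where (a) holds because each inner sum is at most $1$ and there are at most $(n+1)^q\le(2n)^q$ histograms.
\end{proof}

\begin{lemma}[Probability of a Histogram] \label{lemma:atom}
    For all $w_1^n\in\mathcal{Y}^n$ and $\nu\in\mathbb{Z}^q$,
    \begin{equation*}
        \Prob(N=\nu\mid W_1^n=w_1^n)\le(\delta^2n)^{-q/2}.
    \end{equation*}
\end{lemma}

\begin{proof}
    For $\theta=(\theta_1,\dots,\theta_q)$ in the cube $Q=[-\frac12,\frac12]^q$, put $\theta_0=0$ and $\varphi_w(\theta)=\sum_{z\in\mathcal{Y}}P(z|w)\,e^{2\pi\mathrm{i}\theta_z}$. Then
    \begin{align*}
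        |\varphi_w(\theta)|^2
        &\by{a}{=}1-2\sum_{z,z'}P(z|w)P(z'|w)\sin^2\bigl(\pi(\theta_z-\theta_{z'})\bigr)\\
        &\by{b}{\le}1-4\delta^2\sum_{t=1}^q\sin^2(\pi\theta_t)\\
        &\by{c}{\le}1-16\delta^2\|\theta\|^2\le e^{-16\delta^2\|\theta\|^2},
    \end{align*}
    where (a) uses $\cos2x=1-2\sin^2x$, (b) keeps only the pairs $(z,z')=(t,0)$ and $(0,t)$, and (c) uses $|\sin\pi x|\ge2|x|$ for $|x|\le\frac12$.

    Given $W_1^n=w_1^n$, the letters $Z_j$ are independent. Since $\langle\theta,N\rangle=\sum_j\theta_{Z_j}$, the conditional mean of $e^{2\pi\mathrm{i}\langle\theta,N\rangle}$ is $\prod_j\varphi_{w_j}(\theta)$. Taking conditional means in the identity $\Iv{N=\nu}=\int_Qe^{2\pi\mathrm{i}\langle\theta,N-\nu\rangle}\,d\theta$, we obtain
    \begin{align*}
        \Prob(N=\nu\mid W_1^n=w_1^n)
        &\le\int_Q\prod_{j=1}^n|\varphi_{w_j}(\theta)|\,d\theta\\
        &\le\int_{\R^q}e^{-8\delta^2n\|\theta\|^2}\,d\theta\\
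        &=\left(\frac{\pi}{8\delta^2n}\right)^{q/2}\le(\delta^2n)^{-q/2}.\qedhere
    \end{align*}
\end{proof}

\section{Conclusion}

We have recovered Lu and Makur's characterization of the PAMAC's permutation capacity region from a variance bound and a Gaussian integral. The proof also explains why the region is a simplex: the channel carries $\frac q2\log_2n+O(1)$ bits at any fixed error probability, and each of them can be given to any sender. Invertibility of the DMC is used only for achievability, and positivity only for the converse.

Two questions remain outside our argument. The first is to find the best constants in Corollary~\ref{corollary:fixed-error}, and to decide whether they depend on how the bits are divided among the senders. The second is whether equally short proofs exist when the DMC is singular or has zero entries.

\end{document}
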